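\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}

\title{Uniqueness Of The Nahm Pole Solution\\ With No Rate Of Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazzeo and Witten proved that a solution of the Kapustin-Witten equations on a half-space, with Nahm pole boundary condition, is the Nahm pole solution if it converges to that solution quickly enough at infinity. We show that no rate is needed, for every Nahm pole, and in five dimensions as well as four. For the strict boundary condition, nothing need be assumed about the connection at infinity. For a principal Nahm pole, even convergence can be dropped: it suffices that the Higgs field be bounded by a multiple of $1/y$, up to an error that tends to zero in mean square. This last statement fails for every other Nahm pole. The proofs use weighted Weitzenbock formulas and a sharp inequality for triples in a compact Lie algebra.
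\end{abstract}

\section{Introduction}\label{intro}

Let $G$ be a compact semisimple Lie group, with an invariant inner product on its Lie algebra $\g$. For a triple $\phi=(\phi_1,\phi_2,\phi_3)$ of $\g$-valued functions of $y>0$, Nahm's equations are
\begin{equation}\label{nahm}
\frac{\dd\phi_a}{\dd y}+\frac12\epsilon_{abc}[\phi_b,\phi_c]=0 .
\end{equation}
A homomorphism $\varrho:\mathfrak{su}(2)\to\g$ amounts to a triple $\ft$ with $[\ft_a,\ft_b]=\epsilon_{abc}\ft_c$, and it gives the singular solution $\phi=\ft/y$.

The same formula solves two systems of partial differential equations. The first consists of the Kapustin-Witten (KW) equations \cite{KW},
\begin{equation}\label{kw}
F_{ij}-[\phi_i,\phi_j]+\epsilon_{ijkl}D_k\phi_l=0,\qquad D_i\phi_i=0,
\end{equation}
for a connection $A$ and a $\g$-valued 1-form $\sum_a\phi_a\dd x^a+\phi_y\dd y$ on $\R^4_+=\R^3\times\R_+$. The second consists of the Haydys-Witten equations \cite{Haydys,Witten} for a connection and a triple $\phi$ on $\R^5_+=\R^4\times\R_+$, which are recalled in section \ref{equations}. In both cases we reserve the letter $\phi$ for the triple $(\phi_1,\phi_2,\phi_3)$. The Nahm pole solution is
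\begin{equation}\label{model}
A=0,\qquad \phi=\frac{\ft}{y},
\end{equation}
with $\phi_y=0$ in four dimensions. The Nahm pole boundary condition prescribes this singularity along $y=0$. In Witten's approach to the Jones polynomial and Khovanov homology \cite{Witten}, the invariants of the empty link are obtained by counting solutions with this boundary condition, so one wants to know that (\ref{model}) is the only one.

The basic result is due to Mazzeo and Witten \cite{MW}. Let $r$ be the distance from the origin. They prove uniqueness among KW solutions for which both $A$ and the Higgs field differ from (\ref{model}) by $o(1/r)$, with a corresponding $o(1/r^2)$ condition on curvature and covariant derivatives. They give a similar result in five dimensions. These rates make the surface terms in their Weitzenbock formula vanish, and they argue from the linearized equations that the rates are reasonable.

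The later uniqueness results known to us impose rates or a symmetry. Knots are included in \cite{MW2}. He and Mazzeo \cite{HM} classify solutions on $S^1\times\Sigma\times\R_+$ with a flat limit, which covers periodic solutions on the half-space. Taubes \cite{TaubesR} points out that questions of compactness require uniqueness under scale-invariant hypotheses. He characterizes the model solutions, with or without a knot, when $G=SU(2)$, the solution is invariant under translation along a line, $\phi_y=0$, $y|\phi|$ is bounded, and some further constraints hold.

Our purpose is to remove the rate altogether, with no symmetry assumption. We measure the departure from (\ref{model}) by the gauge-invariant function
\begin{equation}
\dist=\min_{g\in G}\,\bigl|\phi-\mathrm{Ad}_g\,\ft/y\bigr| .
\end{equation}
The most general boundary condition in \cite{MW} involves a subalgebra $\fh$ of the commutant of $\ft$; the usual, or strict, condition has $\fh=0$. The definition is recalled in section \ref{boundary}. It is local along the boundary, and implies no uniformity for large $x$. Solutions are smooth for $y>0$, and $B_R$ denotes the half-ball $r<R$.

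\begin{theorem}\label{main}
Let $\varrho$ be arbitrary. Consider a solution of the KW equations on $\R^4_+$, or of the Haydys-Witten equations on $\R^5_+$, that obeys the strict Nahm pole boundary condition. If $\dist\to0$ as $r\to\infty$, then it is gauge equivalent to the Nahm pole solution.

The same holds for $\fh\neq0$ if in addition $\phi_y$ (in four dimensions) or $F$ (in five) tends to zero as $y\to\infty$.
\end{theorem}

The case relevant to knot theory is that of a principal embedding $\varrho$. Here the commutant is zero, and the solution need not be assumed to resemble (\ref{model}) at infinity.

\begin{theorem}\label{principal}
Let $\varrho$ be principal. Consider a solution on $\R^n_+$, $n=4$ or $5$, that obeys the Nahm pole boundary condition. Suppose that for some $K\geq0$,
\begin{equation}\label{mean}
\liminf_{R\to\infty}\frac1{R^n}\int_{B_R}\Bigl(|\phi|-\frac Ky\Bigr)_+^2=0 .
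\end{equation}
Then it is gauge equivalent to the Nahm pole solution. In particular, this holds whenever $y|\phi|$ is bounded.
\end{theorem}

These statements are sharp in two senses, explained in section \ref{sharp}. In neither theorem can the limit zero be replaced by a small positive number. Also, Theorem \ref{principal} is false for every non-principal $\varrho$, because Nahm's equations then have other decaying solutions. In four dimensions, these are the only further solutions that appear if one asks for decay in the $y$ direction alone.

\begin{theorem}\label{classification}
Let $\varrho$ and $\fh$ be arbitrary, and consider a solution of the KW equations on $\R^4_+$ that obeys the Nahm pole boundary condition. Suppose that $\dist+|\phi_y|$ is bounded, and tends to zero as $y\to\infty$ uniformly in $x$. Then in a suitable gauge $A=\phi_y=0$, and $\phi$ is a function of $y$ obeying Nahm's equations.
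\end{theorem}

We do not prove a five-dimensional version of Theorem \ref{classification} for non-principal $\varrho$, and we do not consider knots or Higgs fields with a nonzero limit.

On a Euclidean space without boundary, a decaying Higgs field vanishes because $|\phi|^2$ is subharmonic; see for example \cite{TaubesG}. The pole defeats that argument. In section \ref{identities} we find a substitute for $\frac12|\phi|^2$ which is bounded near $y=0$ and obeys a similar identity. We integrate this identity twice. In section \ref{apriori} the weight is the Green's function of the bulk, and this converts the qualitative hypothesis into an estimate. In section \ref{vanishing} the weight decays like the Green's function of the boundary, and the integrand turns out to be nonnegative. Theorems \ref{main} and \ref{principal} follow. Section \ref{four} gives a monotonicity formula in four dimensions, from which we deduce Theorem \ref{classification} and a local estimate that excludes bubbling at the boundary. The principal embedding is singled out by an algebraic inequality, proved in Appendix \ref{algebra}.

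\section{A Weitzenbock Formula Adapted To Scaling}\label{identities}

\subsection{The Equations In Four And Five Dimensions}\label{equations}

We treat the two systems together. On $\R^5_+$ the coordinates are $x^\mu$, $\mu=0,\dots,3$, and $y$. Indices $a,b,c$ run from 1 to 3, and repeated indices are summed. Define antisymmetric $4\times4$ matrices $\omega^a$ by $\omega^a_{bc}=\epsilon_{abc}$ and $\omega^a_{b0}=\delta_{ab}$. They obey
\begin{equation}\label{quat}
\omega^a\omega^b=-\delta_{ab}-\epsilon_{abc}\,\omega^c .
\end{equation}
Set
\[
f_a=\tfrac12\omega^a_{\mu\nu}F_{\mu\nu},\qquad E_\mu=F_{y\mu},\qquad
p_a=\tfrac12\epsilon_{abc}[\phi_b,\phi_c],\qquad \kappa=\tfrac13\ip{\phi}{p}.
\]
The Haydys-Witten equations are
\begin{equation}\label{hw}
D_y\phi+p=f,\qquad E_\mu=\omega^a_{\mu\nu}D_\nu\phi_a .
\end{equation}
They are invariant under $SO(4)$, which rotates $x$ and acts on the index $a$ through its action on the span of the $\omega^a$.

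If the fields are independent of $x^0$ and we write $A_0=\phi_y$, then (\ref{hw}) becomes (\ref{kw}), with $\epsilon_{123y}=1$. Thus a KW solution is a solution on $\R^5_+$ that does not depend on $x^0$. Until section \ref{four}, we work in five dimensions.

As a function of $\phi$, $\kappa$ has gradient $p$. Its Hessian is the symmetric operator $L$ given by $(Lz)_a=\epsilon_{abc}[\phi_b,z_c]$. So $L\phi=2p$, and $Dp=LD\phi$ for any covariant derivative $D$.

\subsection{The Local Identities}\label{local}

The Bianchi identity and (\ref{hw}) give
\begin{equation}\label{bianchi}
D_yF_{\mu\nu}=D_\mu E_\nu-D_\nu E_\mu,\qquad D_yD_\mu\phi=D_\mu(f-p)+[E_\mu,\phi].
\end{equation}
Contracting these with $\omega$ and using (\ref{quat}), we get
\begin{align}
D_yf_a&=\omega^a_{\mu\nu}D_\mu E_\nu=-D_\mu D_\mu\phi_a+(Lf)_a,\label{fy}\\
D_yE_\mu&=\omega^a_{\mu\nu}D_\nu f_a+[\phi_a,D_\mu\phi_a].\label{Ey}
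\end{align}
For the second line, note that $\omega^a_{\mu\nu}[E_\nu,\phi_a]=[\phi_a,D_\mu\phi_a]+\omega^a_{\mu\nu}D_\nu p_a$.

Write $|D_x\phi|^2=\sum_{\mu,a}|D_\mu\phi_a|^2$, $\Delta_x=\partial_\mu\partial_\mu$ and $\Delta=\Delta_x+\partial_y^2$. Define
\begin{equation}
\begin{gathered}
e=|f|^2+\tfrac12|E|^2+\tfrac12|D_x\phi|^2,\qquad \tau=\tfrac12|E|^2-\tfrac12|D_x\phi|^2,\\
J_\mu=\omega^a_{\mu\nu}\ip{f_a}{E_\nu}+\ip{f}{D_\mu\phi}.
\end{gathered}
\end{equation}
Then $|E|^2\leq3|D_x\phi|^2$ and $|\tau|+|J|\leq Ce$. For a KW solution with $\phi_y=0$, the function $2e$ is the integrand of the functional $I'$ in \cite{MW}.

Equations (\ref{hw}) and (\ref{fy}) imply
\begin{equation}\label{first}
\partial_y\ip{\phi}{f}+\tfrac12\Delta_x|\phi|^2=|f|^2+\ip{f}{p}+|D_x\phi|^2 .
\end{equation}
Since $\ip\phi f=\frac12\partial_y|\phi|^2+3\kappa$ and $\partial_y\kappa=\ip{p}{f-p}$, this is a form of the familiar Bochner formula
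\begin{equation}\label{bochner}
\tfrac12\Delta|\phi|^2=|D_x\phi|^2+|f-p|^2+2|p|^2\geq\tfrac12\bigl(e+|p|^2\bigr).
\end{equation}
Next, (\ref{bianchi})--(\ref{Ey}) give
\begin{align*}
\partial_y\tau&=\omega^a_{\mu\nu}\ip{E_\mu}{D_\nu f_a}-\ip{D_\mu\phi}{D_\mu f}+\ip{D_\mu\phi}{D_\mu p},\\
\partial_y\ip fp&=-\ip{D_\mu D_\mu\phi}{p}+\ip f{Lf},\\
\partial_\mu J_\mu&=-\omega^a_{\mu\nu}\ip{E_\mu}{D_\nu f_a}+\ip{D_\mu\phi}{D_\mu f}+\ip f{Lf}.
\end{align*}
In the first line, two terms $\ip{E_\mu}{[\phi_a,D_\mu\phi_a]}$ have cancelled. Combining the three lines, we obtain a conservation law,
\begin{equation}\label{second}
\partial_y\bigl(\tau-\ip fp\bigr)+\partial_\mu J_\mu=\Delta_x\kappa .
\end{equation}

The identities (\ref{first}) and (\ref{second}) contain terms that diverge at $y=0$. The scaling symmetry of Nahm's equations suggests adding $y$ times the second to the first. To state the result, let
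\begin{equation}\label{defv}
\zeta=\phi-yp,\qquad v=\frac12|\phi|^2-y\kappa-\frac{|\ft|^2}{6y^2},\qquad
m=y^2|p|^2-4y\kappa+\frac{|\ft|^2}{3y^2}.
\end{equation}
All three vanish in the Nahm pole solution. Up to normalization, $y^2v$ is the function of $y\phi$ whose gradient flow Kronheimer used to study Nahm's equations \cite{Kronheimer}. The formula we want is
\begin{equation}\label{weitz}
e=\Delta_xv+y\,\partial_\mu J_\mu+\partial_y\bigl(\ip\zeta f+y\tau\bigr).
\end{equation}
The half of $F_{\mu\nu}$ that is absent from (\ref{hw}) is also absent here. This is why we will need no estimate on it.

The definitions and the equation $D_y\phi=f-p$ give $2v=|\zeta|^2-m$ and
\begin{equation}\label{vy}
\partial_yv=\ip\zeta f+\frac my .
\end{equation}
We will also use this in the two forms
\begin{align}
2\partial_y(yv)&=|\zeta|^2+m+2y\ip\zeta f,\label{vy1}\\
\partial_y(y^2v)&=y|\zeta|^2+y^2\ip\zeta f.\label{vy2}
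\end{align}
Put $q=|\zeta|^2+|m|$, so that $|v|\leq q/2$.

We have $m=y^{-2}M(y\phi)$, where $M$ is the $G$-invariant polynomial $|p|^2-4\kappa+\frac13|\ft|^2$ on $\g^3$. Both $M$ and its gradient $2Lp-4p$ vanish at $\ft$. By Proposition \ref{iso}, $M$ is bounded below, and it is nonnegative if $\varrho$ is principal. So the negative part $m_-=\max(-m,0)$ obeys
\begin{equation}\label{mneg}
m_-\leq C\min\bigl(y^{-2},\dist^2\bigr)\quad\text{for every }\varrho,\qquad m_-=0\quad\text{for principal }\varrho .
\end{equation}
The same proposition gives
\begin{equation}\label{kappa}
|\kappa|\leq C|p|^{3/2}.
\end{equation}

\subsection{The Boundary Terms}\label{boundary}

Let $\fc\subset\g$ be the commutant of $\ft$, let $\fh\subset\fc$ be a subalgebra, and let $\fh^\perp$ be its orthogonal complement in $\fc$. We say that a solution obeys the Nahm pole boundary condition if, near each boundary point, there are a gauge and a number $\delta>0$ such that
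\begin{equation}\label{bc}
\phi_a=\frac{\ft_a}y+\varphi_a(x)+O(y^\delta),\qquad A_\mu=a_\mu(x)+O(y^\delta),\qquad A_y=O(1).
\end{equation}
Here $\varphi_a$ and $a_\mu$ are smooth, with values in $\fh^\perp$ and $\fh$ respectively, and the error estimates are to hold also for first derivatives in $x$. This retains just the leading part of the expansion required in section 2.4 of \cite{MW}.

We first check that $[A_\mu,\ft_a]=O(y)$. By (\ref{bc}), the second equation in (\ref{hw}) reads
\[
y\partial_yA_\mu=(NA)_\mu+O(y),\qquad (NA)_\mu=\omega^a_{\mu\nu}[A_\nu,\ft_a].
\]
On the part of $\g$ of spin $j$ under $\varrho$, (\ref{quat}) gives $N^2=N+j(j+1)$. So the symmetric operator $N$ has eigenvalues among $j+1$ and $-j$, which are indicial roots found in \cite{MW}. For $j>0$ they lie outside $[0,1]$. Integrating from $y=0$ for the negative eigenvalue, and from a fixed $y>0$ for the positive one, we find that the bounded solution $A_\mu$ has components of spin $j>0$ of order $y$.

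It follows that $D_\mu\phi_a$ is locally bounded, and that its projection to $\fh$ tends to zero as $y\to0$. Moreover $F_{\mu\nu}$ tends to the curvature of $a_\mu$, which is $\fh$-valued, and $\zeta$ tends to $\varphi$. Finally, $m$ is locally bounded because $M$ vanishes to second order at $\ft$. In sum,
\begin{equation}\label{limits}
e\text{ and }q\text{ are locally bounded up to }y=0,\qquad \ip\zeta f\to0,\qquad J_\mu\to0,
\end{equation}
where the limits as $y\to0$ are locally uniform.

Let $w$ be a compactly supported $C^2$ function on the closed half-space. Multiply (\ref{weitz}) by $w$, integrate over $y>y_0$, and let $y_0\to0$. By (\ref{limits}) there is no boundary contribution, and
\begin{equation}\label{weak}
\int\Bigl(we+y\,\partial_\mu w\,J_\mu+y\,\partial_yw\,\tau+\partial_yw\,\ip\zeta f-v\,\Delta_xw\Bigr)=0 .
\end{equation}
If also $\partial_yw=O(y)$, we can substitute (\ref{vy}) and integrate by parts again:
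\begin{equation}\label{weak2}
\int we=\int\Bigl(v\,\Delta w+\frac{\partial_yw}{y}\,m-y\,\partial_\mu w\,J_\mu-y\,\partial_yw\,\tau\Bigr).
\end{equation}

\section{Behavior At Infinity}\label{apriori}

\subsection{Overview}

Fix $K\geq0$ and set $u=(|\phi|-K/y)_+$. The quantity to be estimated is
\begin{equation}
\Theta(R)=\frac1{R^4}\int_{B_R}\bigl(R^2e+q\bigr).
\end{equation}

\begin{prop}\label{estimate}
Let $0<R\leq S$. A solution of (\ref{hw}) that is defined near the closed half-ball of radius $2S$, and obeys the Nahm pole boundary condition there, satisfies
\begin{equation}\label{est}
\Theta(R)\leq C\left(\frac1R+\frac R{S^5}\int_{B_{2S}}u^2+R\int_{B_{2S}}\frac{m_-}{(R+r)^5}\right).
\end{equation}
The constant depends only on $K$ and on $\g$ with its inner product.
\end{prop}

The point is that $u$ enters only through its average over the large half-ball. To prove (\ref{est}), we would like to take $w$ in (\ref{weak2}) to be a Green's function. However, the terms involving $J$ and $\tau$ are small compared to $we$ only near the boundary. So we use (\ref{weak2}) in a thin wedge along the boundary, and the Bochner formula (\ref{bochner}) elsewhere. The two are joined by means of (\ref{kappa}).

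The equations, the boundary condition and (\ref{est}) are invariant under dilations, so we take $R=1$. A small parameter $\eps$ will be fixed at the end. Constants $C$ are independent of $\eps$, and constants $C_\eps$ may depend on it. None depends on $S$ or on the solution.

\subsection{The Weights}

Let $\chi=\chi_0(r/S)$, where $\chi_0$ is smooth and nonincreasing, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Set
\[
\hat r=\sqrt{1+r^2},\qquad \ell=\hat r\chi,\qquad \Gamma=\hat r^{-3}\chi^8,\qquad W_1=\hat r^{-7}\chi^8,\qquad W_2=S^{-5}\chi^6 .
\]
We work where $\chi>0$, so $\hat r\leq3S$. In five dimensions $\Delta\hat r^{-3}=-15\hat r^{-7}$. Hence
\begin{equation}\label{green}
|\Delta\Gamma+15W_1|\leq CW_2,\qquad W_1+W_2\leq C\Gamma\ell^{-2}\leq C\hat r^{-5}.
\end{equation}
Each of $W=\Gamma,W_1,W_2$ is nonincreasing in $y$, while $y/\ell$ is increasing in $y$. For $j=1,2$ we have $|\nabla^jW|\leq CW\ell^{-j}$ and $|\nabla^j\ell|\leq C\ell^{1-j}$. Also $|\partial_y\Gamma|\leq Cy\Gamma\ell^{-2}$.

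Choose a smooth nondecreasing function $\beta(t)$ that vanishes near $t=0$, equals 1 for $t\geq\eps$, and obeys $t\beta'(t)\leq\eps$. A slowly varying function of $\log t$ will do. Put
\[
\sigma=\beta(y/\ell)^8,\qquad \eta=1-\sigma .
\]
Then $y\leq\eps\ell$ on the support of $\eta$, and $\ell\leq C_\eps y$ on the support of $\sigma$. For each of the three weights, $W\eta$ is nonincreasing in $y$, and
\begin{equation}\label{cutoffs}
y|\nabla(W\eta)|\leq C\eps W,\qquad |\partial_y(\Gamma\eta)|\leq C_\eps y\Gamma\ell^{-2},\qquad
|\Delta(\Gamma\sigma)|\leq C_\eps\Gamma\ell^{-2}\sigma^{3/4}.
\end{equation}
Extended by zero, $\Gamma\eta$ and $\Gamma\sigma$ are $C^2$. Since $\Gamma\sigma=O(y^8)$ and $\nabla(\Gamma\sigma)=O(y^7)$, we may integrate (\ref{bochner}) against $\Gamma\sigma$ with no boundary term.

The two sides of our estimate will be the finite quantities
\[
\cI=\int\Gamma\bigl(e+\sigma|p|^2\bigr),\qquad
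\cR=1+S^{-5}\int_{B_{2S}}u^2+\int_{B_{2S}}\hat r^{-5}m_- .
\]

\subsection{The Estimate}

We begin by comparing $v$ with $\frac12|\phi|^2$ away from the boundary. By (\ref{kappa}), the difference $h=\frac12|\phi|^2-v$ obeys $|h|\leq C(y|p|^{3/2}+y^{-2})$. For any constant $\Lambda$, Young's inequality gives
\[
\Lambda\Gamma\ell^{-2}\sigma^{3/4}|h|\leq\eps\Gamma\sigma|p|^2+C_{\eps,\Lambda}\,\Gamma\bigl(y^4\ell^{-8}+\ell^{-4}\bigr)
\leq\eps\Gamma\sigma|p|^2+2C_{\eps,\Lambda}\,\hat r^{-7}.
\]
As $\hat r^{-7}$ is integrable,
\begin{equation}\label{hbound}
\Lambda\int\Gamma\ell^{-2}\sigma^{3/4}|h|\leq\eps\cI+C'_{\eps,\Lambda}.
\end{equation}

Now take $w=\Gamma\eta$ in (\ref{weak2}). Because $\partial_yw\leq0$, the positive part of $m$ can be discarded, and (\ref{cutoffs}) gives
\[
\int\Gamma\eta\,e\leq\int v\,\Delta(\Gamma\eta)+C\eps\cI+C_\eps\cR .
\]
On the other hand, (\ref{bochner}), (\ref{cutoffs}) and (\ref{hbound}) give
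\[
\frac12\int\Gamma\sigma\bigl(e+|p|^2\bigr)\leq\int(v+h)\,\Delta(\Gamma\sigma)\leq\int v\,\Delta(\Gamma\sigma)+\eps\cI+C_\eps .
\]
When we add these, the derivatives of $\sigma$ cancel. By (\ref{green}),
\begin{equation}\label{sum}
\tfrac12\cI+15\int W_1v\leq C\int W_2|v|+C\eps\cI+C_\eps\cR .
\end{equation}
It remains to bound $\int W_1v$ from below and $\int W_2|v|$ from above.

For the lower bound, the right side of (\ref{vy2}) is at least $-\frac14y^3|f|^2$. Since $v$ is bounded near $y=0$,
\[
v(x,y)\geq-\frac1{4y^2}\int_0^yt^3|f(x,t)|^2\,\dd t .
\]
Multiply by $W_1\eta$, which is nonincreasing in $y$, and exchange the order of integration. This gives
\[
\int W_1\eta\,v\geq-\frac14\int W_1\eta\,y^2|f|^2\geq-C\eps^2\cI .
\]
In the remaining part of the integral we write $v=\frac12|\phi|^2-h$ and use (\ref{hbound}). Thus
\begin{equation}\label{lower}
\int W_1v\geq\frac12\int W_1\sigma|\phi|^2-C\eps\cI-C_\eps .
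\end{equation}

For the upper bound, (\ref{vy1}) implies $2\partial_y(yv)\geq\frac12q-2m_--2y^2|f|^2$. Let $W$ be $W_1$ or $W_2$, and integrate against $W\eta$:
\begin{align*}
\int W\eta\,q&\leq4\int W\eta\,\bigl(m_-+y^2|f|^2\bigr)+4\int y|\partial_y(W\eta)|\,|v|\\
&\leq C\cR+C\eps^2\cI+C\eps\int W\bigl(\eta q+\sigma|v|\bigr).
\end{align*}
For small $\eps$, the term in $\eta q$ can be absorbed on the left. Using (\ref{hbound}) once more,
\begin{equation}\label{upper}
\int W\bigl(\eta q+\sigma|v|\bigr)\leq C\int W\sigma|\phi|^2+C\eps\cI+C_\eps\cR .
\end{equation}
Now $\sigma|\phi|^2\leq2u^2+C_\eps\ell^{-2}$ and $W_2\ell^{-2}\leq C\hat r^{-7}$. So (\ref{upper}) with $W=W_2$ shows that
\[
\int W_2|v|\leq C\eps\cI+C_\eps\cR .
\]

We insert this and (\ref{lower}) in (\ref{sum}), and fix $\eps$ so small that all the terms $C\eps\cI$ can be absorbed. The result is
\[
\cI+\int W_1\sigma|\phi|^2\leq C\cR .
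\]
Then (\ref{upper}) with $W=W_1$ gives $\int W_1\eta\,q\leq C\cR$. On $B_1$, the weights $\Gamma$ and $W_1$ are bounded below, and (\ref{defv}) shows that $\sigma q\leq C\sigma(|\phi|^2+|p|^2+1)$. Hence $\int_{B_1}(e+q)\leq C\cR$, which proves Proposition \ref{estimate}.

\section{The Vanishing Theorem}\label{vanishing}

\subsection{A Nonnegative Weighted Formula}

Write $s=|x|/r$ and $t=y/r$, so that $s^2+t^2=1$.

\begin{prop}\label{positive}
For every $\varrho$ and $\fh$, a solution on $\R^5_+$ with Nahm pole boundary condition obeys
\begin{equation}\label{pos}
\int_{\R^5_+}\frac1{r^2}\Bigl(|f|^2+s^2|D_x\phi|^2+\frac t{r^2}|\zeta|^2\Bigr)\leq C\liminf_{R\to\infty}\Theta(R).
\end{equation}
\end{prop}

To prove this, we take $w=\chi r^{-2}$ in (\ref{weak}). Here $0\leq\chi\leq1$ is a radial cutoff, equal to 1 for $2R_0\leq r\leq R/2$ and supported in $R_0\leq r\leq R$, with $|\nabla^j\chi|\leq Cr^{-j}$.

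We have $-\Delta_xr^{-2}=8y^2r^{-6}$. Introduce
\[
P(x,y)=8\int_y^\infty\frac{\dd y'}{(|x|^2+y'^2)^3},\qquad k=r^4yP .
\]
Inserting in the integrand the factor $y'/y\geq1$, or the factor $y'/\sqrt{|x|^2+y'^2}\leq1$, shows that
\begin{equation}\label{kbounds}
\tfrac85\,t\leq k\leq2 .
\end{equation}
Integrating by parts in $y$ and using (\ref{vy2}),
\[
-\int\chi\,v\,\Delta_xr^{-2}=\int\chi P\bigl(y|\zeta|^2+y^2\ip\zeta f\bigr)+\int\partial_y\chi\,Py^2v .
\]
Every term that contains a derivative of $\chi$, here or in (\ref{weak}), is bounded pointwise by $C(r^{-2}e+r^{-4}q)$. These terms contribute at most $C\Theta(R)$ near $r=R$. By (\ref{limits}), they contribute $O(R_0)$ near $r=R_0$. So (\ref{weak}) becomes
\begin{equation}\label{Qint}
\int\chi\,r^{-2}\cQ\leq C\Theta(R)+O(R_0),
\end{equation}
where, with $z=\zeta/r$ and $J_{\rm rad}=x^\mu J_\mu/|x|$,
\begin{align*}
\cQ&=|f|^2+\cG-2st\,J_{\rm rad}+k|z|^2-(2-k)\,t\ip zf,\\
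\cG&=\frac{s^2}2\bigl(|E|^2+|D_x\phi|^2\bigr)+\frac{t^2}2\bigl(3|D_x\phi|^2-|E|^2\bigr)\geq\frac{s^2}2|D_x\phi|^2 .
\end{align*}

We now bound $\cQ$ below at a given point. By $SO(4)$ invariance, we may suppose that $x$ points in the positive $x^0$ direction. Let
\[
\gamma_a=D_0\phi_a,\qquad \xi_a=\epsilon_{abc}D_b\phi_c,\qquad \Sigma_{ab}=\tfrac12(D_a\phi_b+D_b\phi_a).
\]
Equation (\ref{hw}) says that $E_a=\gamma_a+\xi_a$ and $E_0=-\Sigma_{aa}$. It follows that $J_{\rm rad}=J_0=-\ip f\xi$. In terms of $X=\gamma+\xi$ and $Y=2\gamma-\xi$,
\[
\xi=\tfrac13(2X-Y),\qquad |E|^2=|X|^2+|\Sigma_{aa}|^2,\qquad |D_x\phi|^2=\tfrac13|X|^2+\tfrac16|Y|^2+|\Sigma|^2 .
\]
Since $|\Sigma_{aa}|^2\leq3|\Sigma|^2$, we get $\cG\geq\frac23s^2|X|^2+\frac14t^2|Y|^2$. The Cauchy-Schwarz inequality then gives
\[
s^2t^2|\xi|^2\leq\bigl(\tfrac23t^2+\tfrac49s^2\bigr)\cG\leq\tfrac23\cG ,
\]
and therefore
\[
2st|J_{\rm rad}|\leq\tfrac34|f|^2+\tfrac43s^2t^2|\xi|^2\leq\tfrac34|f|^2+\tfrac89\cG .
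\]
For the other cross term, (\ref{kbounds}) gives
\[
(2-k)\,t\,|z||f|\leq\frac k2|z|^2+\frac{t^2(2-k)^2}{2k}|f|^2,\qquad
\frac{t^2(2-k)^2}{2k}\leq\frac{5t}{16}\Bigl(2-\frac{8t}5\Bigr)^2\leq\frac{25}{108}.
\]
The last maximum over $[0,1]$ is attained at $t=5/12$. Altogether,
\begin{equation}
\cQ\geq\frac1{54}|f|^2+\frac{s^2}{18}|D_x\phi|^2+\frac{4t}5|z|^2 .
\end{equation}
Letting $R_0\to0$ and then $R\to\infty$ in (\ref{Qint}) proves Proposition \ref{positive}.

\subsection{Proof Of Uniqueness}\label{proofs}

Condition (\ref{mean}) for a KW solution implies the same condition for the corresponding solution on $\R^5_+$. Whenever it holds, we can fix $R$ and let $S\to\infty$ along a suitable sequence in Proposition \ref{estimate}. This gives
\begin{equation}\label{global}
\Theta(R)\leq\frac CR+CR\int_{\R^5_+}\frac{m_-}{(R+r)^5}.
\end{equation}
In the situation of Theorem \ref{principal}, $m_-=0$ by (\ref{mneg}), so $\Theta(R)\to0$.

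For general $\varrho$, let $\dist_*(x)=\sup_y\dist(x,y)$. By (\ref{mneg}), $\int_0^\infty m_-\,\dd y\leq C\dist_*(x)$. After rescaling $x$, (\ref{global}) yields
\begin{equation}\label{general}
\Theta(R)\leq\frac CR+C\int_{\R^4}\frac{\dist_*(Rx)}{(1+|x|)^5}\,\dd^4x .
\end{equation}
In the situation of Theorem \ref{main}, $\dist$ is bounded, because it is locally bounded by (\ref{bc}) and tends to zero at infinity. For $K=|\ft|$ we have $u\leq\dist$, so (\ref{mean}) holds. Also $\dist_*(Rx)\to0$ for almost every $x$, the exceptional set being at most the $x^0$ axis. Dominated convergence shows again that $\Theta(R)\to0$.

In both cases, Proposition \ref{positive} implies that $f$, $D_\mu\phi$ and $\zeta$ vanish identically. Then $E=0$ by (\ref{hw}), and $D_y(y\phi)=\zeta+yf=0$. So $y\phi$ is covariantly constant.

By (\ref{bianchi}), $|F_{\mu\nu}|$ is independent of $y$. In four dimensions so is $|\phi_y|$, because $D_y\phi_y=E_0$. If $\fh=0$, these functions tend to zero as $y\to0$, and hence vanish. If $\fh\neq0$, we use the additional hypothesis at $y=\infty$ instead; in four dimensions, $\phi_y=0$ and $f=0$ imply $F_{ab}=0$.

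Thus $A$ is flat, and $\phi_y=0$ in four dimensions. In a gauge with $A=0$, the triple $y\phi$ is constant, and by (\ref{bc}) it is conjugate to $\ft$. This proves Theorems \ref{main} and \ref{principal}.

\subsection{Sharpness}\label{sharp}

For $\varrho\neq0$ and $\lambda>0$, Nahm's equations have the well-known solution
\[
\phi_1=\frac{\lambda\,\ft_1}{\sinh\lambda y},\qquad \phi_2=\frac{\lambda\,\ft_2}{\sinh\lambda y},\qquad \phi_3=\lambda\coth(\lambda y)\,\ft_3 .
\]
With $A=0$, it obeys the strict boundary condition and has $\dist\leq C\lambda$ everywhere. So no smallness condition on $\sup\dist$, or on the left side of (\ref{mean}), implies uniqueness.

Next, Kronheimer \cite{Kronheimer} considers the solutions of (\ref{nahm}) for which $y\phi$ tends to $\ft$ as $y\to0$, and to a triple conjugate to a second homomorphism $\varrho'$ as $y\to\infty$. He identifies them with the intersection of the Slodowy slice of $\varrho$ and the nilpotent orbit of $\varrho'$. Every such slice meets the regular nilpotent orbit. So for each non-principal $\varrho$ there is a solution with $\varrho'$ principal. It obeys the strict boundary condition and has $y|\phi|$ bounded, but it is not the Nahm pole solution. For $\varrho=0$ an example is $\ft^{\rm pr}/(1+y)$, with $\ft^{\rm pr}$ a principal triple. Thus the validity of Theorem \ref{principal} characterizes the principal embedding.

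Finally, some extra hypothesis is needed in Theorem \ref{main} when $\fh\neq0$. One can add to (\ref{model}) any $\fh$-valued connection $A_\mu(x)$ with $f=0$.

\section{Monotonicity In Four Dimensions}\label{four}

\subsection{The Monotonicity Formula}

In this section $r$, $s$, $t$ and $B_R$ refer to $\R^4_+$. The following is a boundary analog of Price's monotonicity formula \cite{Price}. Although $\int e$ is scale-invariant in four dimensions, we gain a power of $R$ by dilating only the boundary directions.

\begin{prop}\label{monotone}
For a KW solution with $\phi_y=0$ that obeys the Nahm pole boundary condition on a half-ball, $R^{-1}\int_{B_R}e$ is a nondecreasing function of $R$.
\end{prop}

Here $F_{ab}=\epsilon_{abc}f_c$, $E_0=0$, and $J_a=\ip{F_{ab}}{E_b}+\ip f{D_a\phi}$. Consider the nonnegative tensor
\[
T_{ab}=\ip{F_{ac}}{F_{bc}}+\ip{E_a}{E_b}+\ip{D_a\phi}{D_b\phi},
\]
whose trace is $2e$. Put $j_b=[\phi_c,D_b\phi_c]$. From $E_a=\epsilon_{abc}D_b\phi_c$ we get $D_bE_b=[f_c,\phi_c]$. Together with the Bianchi identity, (\ref{fy}) and (\ref{Ey}), this gives
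\begin{align*}
\partial_b\ip{F_{ac}}{F_{bc}}&=\tfrac12\partial_a|f|^2-\ip{F_{ab}}{D_yE_b}+\ip{F_{ab}}{j_b},\\
\partial_b\ip{E_a}{E_b}&=\tfrac12\partial_a|E|^2-\ip{D_yF_{ab}}{E_b}-\ip f{[E_a,\phi]},\\
\partial_b\ip{D_a\phi}{D_b\phi}&=\tfrac12\partial_a|D_x\phi|^2-\ip{F_{ab}}{j_b}-\ip{D_a\phi}{D_yf}+\ip{D_ap}{f}.
\end{align*}
Adding these and using the second equation in (\ref{bianchi}), we find
\begin{equation}
\partial_b\bigl(T_{ab}-\delta_{ab}\,e\bigr)+\partial_yJ_a=0 .
\end{equation}

Contract with $x^a$ and integrate over $B_R$. The flux through $y=0$ vanishes by (\ref{limits}). With $T_{\rm rad}=x^ax^bT_{ab}/|x|^2$, the result is
\[
\int_{B_R}e=R\int_{r=R}\bigl(s^2e-s^2T_{\rm rad}-st\,J_{\rm rad}\bigr).
\]
By Cauchy-Schwarz, $J_{\rm rad}^2\leq T_{\rm rad}(|E|^2+|f|^2)\leq2eT_{\rm rad}$, so $st|J_{\rm rad}|\leq s^2T_{\rm rad}+\frac12t^2e$. Hence $\int_{B_R}e\leq R\int_{r=R}e$, which is the assertion.

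\subsection{Reduction To Nahm's Equations}

We now prove Theorem \ref{classification}. In four dimensions $E_0=D_y\phi_y$ and $D_af_a=D_aD_a\phi_y$. So the $\mu=0$ component of (\ref{Ey}) is
\[
(D_y^2+D_aD_a)\phi_y=-[\phi_a,[\phi_a,\phi_y]],
\]
which gives the well-known fact that $|\phi_y|^2$ is subharmonic. Its normal derivative $-2\ip{\phi_y}{D_a\phi_a}$ tends to zero as $y\to0$, by section \ref{boundary}. Its even extension to $\R^4$ is therefore subharmonic. By hypothesis its averages over large balls tend to zero, so $\phi_y=0$.

The hypothesis also implies (\ref{mean}) with $K=|\ft|$, and that $\dist_*$ is bounded. By (\ref{general}), $\Theta$ is bounded, so the five-dimensional integral in (\ref{pos}) is finite. Restrict that integral to the region $r<x^0<2r$. There the five-dimensional radius is comparable to $r$, and the coefficient of $|D_x\phi|^2$ inside the parentheses is at least $\frac12$. Performing the $x^0$ integral, we get
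\[
\int_{\R^4_+}\frac er<\infty .
\]
By dominated convergence, $R^{-1}\int_{B_R}e\to0$ as $R\to\infty$. Proposition \ref{monotone} now forces $e=0$. So $A$ is flat and $D_a\phi=0$, and in a gauge with $A=0$ the equations (\ref{hw}) reduce to (\ref{nahm}).

\subsection{Absence Of Bubbling Along The Boundary}

In \cite{MW}, uniqueness on the half-space is interpreted heuristically as the absence of boundary bubbling. For $G=SU(2)$ and a compact boundary, global bounds were later obtained by Leung and Takahashi \cite{LT} and by Taubes \cite{TaubesS}. Our estimates give a local statement for a flat boundary and every $G$.

\begin{prop}
Let $\varrho$ be principal. Consider a KW solution with $\phi_y=0$ that is defined near the closed half-ball of radius $2$, and obeys the Nahm pole boundary condition there. Then for $R\leq\frac12$,
\[
\int_{B_R}\bigl(|F|^2+|D_x\phi|^2\bigr)\leq CR\left(1+\int_{B_2}\Bigl(|\phi|-\frac Ky\Bigr)_+^2\right),
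\]
where $C$ depends only on $K$ and on $\g$ with its inner product.
\end{prop}

Indeed, the five-dimensional unit half-ball contains $[-\frac12,\frac12]\times B_{1/2}$. So Proposition \ref{estimate}, with both radii equal to 1 and $m_-=0$, gives the bound for $R=\frac12$. Proposition \ref{monotone} extends it to smaller $R$.

\appendix
\section{A Sharp Inequality For Triples}\label{algebra}

For $\psi\in\g^3$, define $p=p(\psi)$, $\kappa=\kappa(\psi)$ and $L$ as in section \ref{equations}. Let $\ft^{\rm pr}$ be the triple of a principal embedding.

\begin{prop}\label{iso}
For all $\psi\in\g^3$,
\begin{equation}\label{myers}
|p|^2-4\kappa\geq-\tfrac13|\ft^{\rm pr}|^2,\qquad 3|\kappa|\leq|\ft^{\rm pr}|^{1/2}\,|p|^{3/2}.
\end{equation}
Equality holds in both for $\psi=\ft^{\rm pr}$.
\end{prop}

For $\g=\mathfrak{su}(N)$, the function $|p|^2-4\kappa$ is the potential of Myers \cite{Myers}. That the irreducible fuzzy sphere is its global minimum is commonly stated in the literature on matrix models, for example in \cite{Ydri}. We do not know a reference for a proof in general, so we give one. It is modeled on the proof of Barbosa and do Carmo that a stable closed surface of constant mean curvature is round \cite{BdC,Wente}.

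The second inequality follows from the first on replacing $\psi$ by a real multiple and optimizing. To prove the first, fix $0<\lambda<1$, put $c=1-\lambda/2$, and consider
\[
U(\psi)=|p|^2-4\kappa+\lambda c\,|\psi|^2 .
\]

This function attains its minimum. To see this, apply the \L ojasiewicz gradient inequality \cite{Loj} to the polynomial $\kappa$, whose gradient is $p$. It says that $|\kappa|\leq C|p|^{1+\alpha}$ near the origin for some $\alpha>0$, and we may take $\alpha\leq\frac12$. By homogeneity,
\[
|\kappa|\leq C|p|^{1+\alpha}|\psi|^{1-2\alpha}\leq C\bigl(|p|+|\psi|\bigr)^{2-\alpha}
\]
on all of $\g^3$. So $U\to\infty$ as $|\psi|\to\infty$.

Let $\psi$ be a minimum. Since $p(\psi+z)=p+Lz+p(z)$, the first and second variations give $Lp=2p-\lambda c\,\psi$ and
\begin{equation}\label{stable}
|Lz|^2+2\ip p{p(z)}-2\ip{Lz}z+\lambda c\,|z|^2\geq0\qquad\text{for all }z\in\g^3 .
\end{equation}
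Choose $z=p-c\psi$. From $L\psi=2p$ we get $Lz=\lambda z$. The Jacobi identity gives $[\psi_a,z_a]=0$. So, writing $Z_{ab}=[\psi_a,z_b]$,
\[
2\ip p{p(z)}=\ip{[[\psi_a,\psi_b],z_a]}{z_b}=\ip{[\psi_a,[\psi_b,z_a]]}{z_b}=-\ip{Z_{ba}}{Z_{ab}} .
\]
The right side is at most the squared norm of the antisymmetric part of $Z$, which equals $\frac12|Lz|^2$. Hence the left side of (\ref{stable}) is at most
\[
\bigl(\tfrac32\lambda^2-2\lambda+\lambda c\bigr)|z|^2=-\lambda(1-\lambda)|z|^2 .
\]
Therefore $z=0$. This means that $\psi=c\,\mathfrak s$, where $\mathfrak s$ is the triple of a homomorphism $\mathfrak{su}(2)\to\g$, possibly zero. It follows that
\[
\min U\geq\bigl(c^4-\tfrac43c^3\bigr)|\mathfrak s|^2\geq-\tfrac13|\mathfrak s|^2 .
\]

It remains to compare $|\mathfrak s|^2=3|\mathfrak s_3|^2$ with $|\ft^{\rm pr}|^2$. By Dynkin's theorem \cite[chapters 3 and 4]{CM}, the element $2i\mathfrak s_3$ is conjugate to a combination of fundamental coweights with coefficients in $\{0,1,2\}$, and all the coefficients equal 2 for the principal embedding. Fundamental coweights have nonnegative inner products, so $|\mathfrak s|\leq|\ft^{\rm pr}|$. Thus $U\geq-\frac13|\ft^{\rm pr}|^2$ everywhere, and letting $\lambda\to0$ proves (\ref{myers}).

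\begin{thebibliography}{99}

\bibitem{KW} A. Kapustin and E. Witten, ``Electric-Magnetic Duality And The Geometric Langlands Program,'' Commun. Number Theory Phys. {\bf 1} (2007) 1--236.

\bibitem{Haydys} A. Haydys, ``Fukaya-Seidel Category And Gauge Theory,'' J. Symplectic Geom. {\bf 13} (2015) 151--207.

\bibitem{Witten} E. Witten, ``Fivebranes And Knots,'' Quantum Topol. {\bf 3} (2012) 1--137.

\bibitem{MW} R. Mazzeo and E. Witten, ``The Nahm Pole Boundary Condition,'' arXiv:1311.3167.

\bibitem{MW2} R. Mazzeo and E. Witten, ``The KW Equations And The Nahm Pole Boundary Condition With Knots,'' Comm. Anal. Geom. {\bf 28} (2020).

\bibitem{HM} S. He and R. Mazzeo, ``Classification Of Nahm Pole Solutions Of The Kapustin-Witten Equations On $S^1\times\Sigma\times\R^+$,'' arXiv:1901.00274.

\bibitem{TaubesR} C. H. Taubes, ``The $\R$-Invariant Solutions To The Kapustin-Witten Equations On $(0,\infty)\times\R^2\times\R$ With Generalized Nahm Pole Asymptotics,'' arXiv:1903.03539.

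\bibitem{TaubesG} C. H. Taubes, ``Growth Of The Higgs Field For Solutions To The Kapustin-Witten Equations On $\R^4$,'' arXiv:1701.03072.

\bibitem{Kronheimer} P. B. Kronheimer, ``Instantons And The Geometry Of The Nilpotent Variety,'' J. Differential Geom. {\bf 32} (1990) 473--490.

\bibitem{Price} P. Price, ``A Monotonicity Formula For Yang-Mills Fields,'' Manuscripta Math. {\bf 43} (1983) 131--166.

\bibitem{LT} N. C. Leung and R. Takahashi, ``Energy Bound For Kapustin-Witten Solutions On $S^3\times\R^+$,'' arXiv:1801.04412.

\bibitem{TaubesS} C. H. Taubes, ``Sequences Of Nahm Pole Solutions To The $SU(2)$ Kapustin-Witten Equations,'' arXiv:1805.02773.

\bibitem{Myers} R. C. Myers, ``Dielectric-Branes,'' JHEP {\bf 12} (1999) 022.

\bibitem{Ydri} B. Ydri, ``Computational Physics: An Introduction To Monte Carlo Simulations Of Matrix Field Theory,'' arXiv:1506.02567.

\bibitem{BdC} J. L. Barbosa and M. do Carmo, ``Stability Of Hypersurfaces With Constant Mean Curvature,'' Math. Z. {\bf 185} (1984) 339--353.

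\bibitem{Wente} H. C. Wente, ``A Note On The Stability Theorem Of J. L. Barbosa And M. do Carmo For Closed Surfaces Of Constant Mean Curvature,'' Pacific J. Math. {\bf 147} (1991) 375--379.

\bibitem{Loj} S. \L ojasiewicz, {\it Ensembles Semi-Analytiques}, IHES lecture notes (1965).

\bibitem{CM} D. H. Collingwood and W. M. McGovern, {\it Nilpotent Orbits In Semisimple Lie Algebras}, Van Nostrand Reinhold (1993).

\end{thebibliography}
\end{document}
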